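\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A short induction for the Manickam--Mikl\'os--Singhi problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show by a three-paragraph induction that if $n$ real numbers have a non-negative sum, then so does a proportion of at least $\min\{k/n,1/k^2\}$ of their $k$-element subsets. Hence there are at least $\binom{n-1}{k-1}$ such subsets whenever $n\ge k^3$, which contains Tyomkyn's theorem for $n>k(4e\log k)^k$. Unlike the earlier short proofs, the argument needs neither the case $k\mid n$ nor any approximation of binomial coefficients.
\end{abstract}

\section{Introduction}

We write $[n]$ for $\{1,\dots,n\}$ and $[n]^{(k)}$ for the family of its $k$-element subsets, or \emph{$k$-sets}. Given real numbers $x_1,\dots,x_n$, not necessarily distinct, and $S\subset[n]$, put $x(S)=\sum_{i\in S}x_i$. We call $S$ \emph{negative} or \emph{non-negative} according to the sign of $x(S)$.

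Suppose that $x_1+\dots+x_n\ge0$. How few of the $k$-sets can be non-negative? For $n\ge k\ge1$, denote the minimum by $A(n,k)$. If $x_1=n-1$ and all the other numbers equal $-1$, then a $k$-set is non-negative exactly when it contains $1$. Thus
\begin{equation}\label{eq:upper}
A(n,k)\le\binom{n-1}{k-1}=\frac kn\binom nk .
\end{equation}
The same family is extremal in the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}. Manickam and Mikl\'os~\cite{MM} and Manickam and Singhi~\cite{MS} predicted that here too it cannot be beaten, unless $n$ is small.

\begin{conjecture}\label{conj}
Equality holds in \eqref{eq:upper} whenever $n\ge4k$.
\end{conjecture}

Equality was established in the following cases, among others.

\begin{itemize}
\item For $k\mid n$, by Bier and Manickam~\cite{BM}; see also~\cite{MS}.
\item For $n>(k-1)(k^k+k^2)+k$, by Manickam and Mikl\'os~\cite{MM}, and for $n>k(4e\log k)^k$, by Tyomkyn~\cite{Ty}.
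\item For $n\ge\min\{2k^3,33k^2\}$, by Alon, Huang and Sudakov~\cite{AHS}, and for $n\ge3k^3/2$, by Frankl~\cite{Fr}.
\item For $n\ge8k^2$, by Chowdhury, Sarkis and Shahriari~\cite{CSS}, and for $n\ge10^{46}k$, by Pokrovskiy~\cite{Po}.
\end{itemize}

Very recently, proofs of the whole of Conjecture~\ref{conj} were given by Fan and Chen~\cite{FC}, by Iarovikova, Kupavskii and Tian~\cite{IKT} and by Wen and Lv~\cite{WL}. They rest on spectral methods and delicate moment inequalities. The range treated below is therefore not new; our contribution is the proof.

The simplest earlier routes to Tyomkyn's theorem that we know of are the cubic bounds of~\cite{AHS} and~\cite{Fr}. Both use the fact that a negative $k$-set is disjoint from at least $\binom{n-2k}{k-1}$ non-negative ones. This is derived from the case $k\mid n$, and so from a partition argument, after discarding some more numbers to achieve divisibility (see~\cite[Section~4]{CSS}). One must then find enough further sets to make up the shortfall from $\binom{n-1}{k-1}$, and check this by estimating binomial coefficients. In~\cite{AHS} the further sets come from a bound on the matching number of an auxiliary hypergraph and a first moment argument. Our proof has no partitions, matchings or divisibility conditions, and no shortfall to estimate.

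Two of its ingredients are borrowed. Repeatedly deleting a negative $k$-set through the largest number is the scheme of~\cite{Ty}, and the passage from $n-k$ to $n$ through complements of negative sets goes back to~\cite{MM}. Counting non-negative sets by dividing their total weight by the largest possible weight, as in \eqref{eq:sum} below, is a device used by Huang and Sudakov~\cite{HS} and in~\cite{CSS}. What appears to be new is the induction hypothesis, together with the observation that it can be checked separately on the sets that meet the deleted set and on those that miss it.

\section{Main result}

We first prove a bound on the \emph{proportion} of non-negative sets. It holds for every $n\ge k$, so the induction can start from the trivial case $n=k$. The main result will then be immediate.

\begin{theorem}\label{thm:prop}
Let $n\ge k\ge1$ and $x_1+\dots+x_n\ge0$. Then the proportion of non-negative sets in $[n]^{(k)}$ is at least $\min\{k/n,\,1/k^2\}$.
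\end{theorem}

\begin{proof}
Fix $k$ and use induction on $n$. Let $x_1$ be the largest of the numbers, so that $x_1\ge0$. If every $k$-set containing $1$ is non-negative, as happens when $n=k$ or $k=1$, then these sets already give a proportion $k/n$. Otherwise fix a negative $k$-set $T$ containing $1$. The numbers outside $T$ have a positive sum. By induction, among the $k$-sets that miss $T$ (if there are any) the proportion of non-negative ones is at least $\min\{k/(n-k),1/k^2\}$. So it suffices to show that among the $k$-sets that meet $T$ the proportion is at least $1/k^2$.

Let $p$ be the number of non-negative $k$-sets containing $1$, and put $d=\binom{n-2}{k-1}$. Add up $x(S)$ over all $k$-sets $S$ containing $1$. Each term is at most $kx_1$, the term $x(T)$ is negative, and $x_2+\dots+x_n\ge-x_1$, so
\begin{equation}\label{eq:sum}
p\cdot kx_1>\sum_{S\ni1}x(S)=\binom{n-1}{k-1}x_1+\binom{n-2}{k-2}(x_2+\dots+x_n)\ge dx_1 .
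\end{equation}
Hence $x_1>0$ and $kp\ge d+1$.

Now arrange the elements of $T$ in a circle. A $k$-set other than $T$ that meets $T$ contains some element of $T$ but not the next one, and for each of the $k$ elements there are exactly $d$ such sets. So at most $kd+1\le k^2p$ of the $k$-sets meet $T$. At least $p$ of them are non-negative, as required.
\end{proof}

Our main result follows. Its second sentence is the main theorem of~\cite{Ty}.

\begin{theorem}\label{thm:main}
If $n\ge k^3$, then $A(n,k)=\binom{n-1}{k-1}$. In particular, this equality holds for all $n>k(4e\log k)^k$.
\end{theorem}

\begin{proof}
For $n\ge k^3$ the minimum in Theorem~\ref{thm:prop} is $k/n$, which matches \eqref{eq:upper}. If $k\ge2$, then $e\log k>1$, so $k(4e\log k)^k>k\cdot4^k>k^3$. If $k=1$, then every positive integer $n$ satisfies $n\ge k^3$.
\end{proof}

\end{document}
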